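\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\sm}{\mathsf m}
\newcommand{\sk}{\mathsf k}
\newcommand{\td}{\mathrm{3d}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\mem}{\mathrm{mem}}
\newcommand{\flex}{\mathrm{flex}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\tg}{\mathrm{tan}}
\DeclareMathOperator{\dist}{dist}
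\DeclareMathOperator{\dv}{div}

\title[Perfectly plastic shells of arbitrary shape]{Justification of the Koiter--Ilyushin model for perfectly plastic composite shells of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare a thin three-dimensional shell obeying Prandtl--Reuss plasticity with the two-dimensional model built on Koiter's strain measures and Ilyushin's yield condition. The midsurface is any smooth compact oriented surface, closed or with clamped and free edges. The material may be layered arbitrarily across the thickness $h$, and may consist of ordered phases of size $\eps$ along the midsurface. For every $\kappa<1/4$, the collapse loads of the two models agree up to a relative error of order $(h/\eps)^\kappa$. The same bound holds for the mean square difference of the stresses along quasistatic evolutions. Nothing is assumed about the sign of the curvature or about the type of collapse mechanism. Membrane and flexural evolution models follow as limiting cases. The proofs rest on an $L^1$ approximation of averaged strains by Kirchhoff--Love strains, on duality, and on a doubling of variables.
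\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to derive the classical theory of perfectly plastic shells from three-dimensional plasticity, for a midsurface of arbitrary shape and with an error estimate. In that theory the strain is described by Koiter's tensors of change of metric and of curvature \cite{Koiter}, and the membrane forces and bending moments are confined to Ilyushin's yield domain \cite{Ilyushin}. We allow the shell, of thickness $h$, to be a composite whose properties vary on a length $\eps\le1$ along the midsurface. As in the work of Bu\v zan\v ci\'c, Davoli and Vel\v ci\'c on plates \cite{BDV1,BDV2}, the relevant parameter is
\[
\gamma:=\frac h\eps ,
\]
which here is small. A homogeneous shell corresponds to $\eps=1$.

In linearized elasticity, the membrane, flexural and Koiter models were justified by Ciarlet, Lods and Miara \cite{CL1,CLM,CL3}. Error estimates for Koiter's model can be found in \cite{Koiter,LM,DF}. In perfect plasticity, reduced quasistatic models have been derived for homogeneous plates by Davoli and Mora \cite{DM}, and for shallow shells by Maggiani and Mora \cite{MM}. Periodic plates are treated in \cite{BDV1,BDV2}, by the method of Francfort and Giacomini \cite{FG12,FG14}, and in \cite{BVZ} through vanishing hardening. These results are proved by compactness and give no rate. In all of them the midsurface is flat or becomes flat as $h\to0$.

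For curved shells, the results known to us concern limit loads in particular regimes. The asymptotic analysis of rigid-plastic shells in stretching and in bending goes back to Mosolov and Miasnikov \cite{MoMi}, and the membrane approximation of shakedown loads is studied in \cite{SL}. To our knowledge, no elastoplastic evolution model has been derived for general shells, and no estimate has been proved that is independent of the regime.

A basic difficulty is that shells have no preferred scaling. The pressure at collapse is of order $h$ if it is carried by membrane forces, and of order $h^2$ if it works on an inextensional mechanism. Other orders occur when stretching and bending interact: a cylinder collapses under a ring load of order $h^{3/2}$ \cite{Drucker}. We therefore compare the two models at the same value of $h$.

The main results are Theorems \ref{thm:collapse} and \ref{thm:main}. Let $\lambda^{\td},\lambda^{\sh}$ be the collapse multipliers of the three-dimensional body and of the shell model, and let $\sigma,s$ be the stresses along the respective quasistatic evolutions. For every $\kappa<\frac14$ we prove that
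\begin{equation}\label{eq:intro}
\Big|\frac{\lambda^{\sh}}{\lambda^{\td}}-1\Big|\le C\gamma^\kappa,
\qquad
\sup_{t\in[0,T]}\fint_\Omega|\sigma(t)-s(t)|^2\,dx\le C\gamma^\kappa .
\end{equation}
The loads are subject to a bound on their concentration. For the second estimate they must also be Lipschitz in time and satisfy a safe-load condition, which is imposed on the shell model only. No regularity of the solutions is assumed. The yield criterion is any convex, pressure-insensitive one, such as that of von Mises or Tresca. For plates, \eqref{eq:intro} quantifies the expectation expressed in \cite{BDV2} that, when $\gamma\to0$, the dimension may be reduced before homogenizing. In Theorem \ref{thm:limits} we deduce strong convergence of the stresses to a membrane and to a flexural evolution. This gives plastic counterparts of all three of \cite{CL1,CLM,CL3}.

The key ingredient is Proposition \ref{prop:kin}. It states that a tangential average of any three-dimensional strain is close in $L^1$ to the strain of a Kirchhoff--Love displacement satisfying the boundary conditions. The error is controlled by the $L^1$ norm of the strain alone, although Korn's inequality fails in $L^1$. No global rigidity of the surface is needed, because on patches smaller than $\sqrt h$ a shell is a perturbation of a plate. By duality, one averaging operator transfers admissible stresses from each model to the other, with an error that is small in $L^\infty$. This operator is almost symmetric and positive, which lets us compare the evolutions.

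Several tools are borrowed. The patching of rigid motions on cells of size $h$ follows \cite{FJM}, and Lemma \ref{lem:KLpart} is an $L^1$ version for shells of Griso's decomposition \cite{Griso}. One-sided mollification at boundaries and at ordered interfaces is a known device, see for instance \cite{FG26}. The comparison of the evolutions is modelled on Kuznetsov's argument for conservation laws \cite{Kuz}.

The results have some limitations. We estimate stresses and collapse loads, but not displacements, which are not unique in perfect plasticity. We do not claim that the exponent $\frac14$ is optimal. For composites we use an ordering of the phases as in \cite{BDV2}, in a uniform version that excludes, for example, checkerboards.

The paper is organized as follows. Section \ref{sec:prel} contains notation and classical facts, and Section \ref{sec:setting} describes the two models. The approximation of strains is proved in Section \ref{sec:approx}. In Section \ref{sec:statics} we pass to stresses and compare the collapse loads. Section \ref{sec:evol} treats the evolutions and the two limiting regimes.

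\section{Notation and preliminary results}\label{sec:prel}

We write $Ev$ for the symmetrized gradient, $\odot$ for the symmetrized tensor product, and $\xi_{\rm dev}$ for the deviatoric part of a matrix $\xi$. A \emph{rigid motion} is an affine field $R$ with $ER=0$. The notation $X\lesssim Y$, or $X=O(Y)$, involves constants that depend only on the midsurface with its edges, on the exponent $\kappa$, and on the constant $c_0$ of Section \ref{sec:phases}. In Section \ref{sec:evol} they may also depend on the bounds for the data. They never depend on $h$ or $\eps$.

\subsection{Geometry of the shell}
Let $S\subset\R^3$ be a compact, connected, oriented $C^\infty$ surface with unit normal $n$. Its boundary may be empty and may have corners, that is, $S$ is locally diffeomorphic to a relatively open subset of $[0,\infty)^2$. Each edge of $\partial S$ is either \emph{clamped} or \emph{free}. The closed unions of the edges of each kind are $\Gamma_D$ and $\Gamma_N$.

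We fix a finite atlas in which $\partial S$ consists of pieces of the coordinate axes, called \emph{sides}, with $S$ lying on their positive side. The parametrizations $\theta$ are extended smoothly across the sides. There is $r_0>0$ such that every $p\in S$ is the center of a coordinate square of half-side $r_0$ in some chart, and we call this a \emph{chart at $p$}. In such a chart, $Q(p,r)$ is the square of center $p$ and half-side $r\le r_0$. We let $D(p,r)$ be the rectangle obtained from it by removing what lies beyond the free sides. Displacements are extended by zero beyond the clamped sides, so that they are defined over $D(p,r)$.

Let $I_h:=(-\frac h2,\frac h2)$. For small $h$ we identify $S\times I_h$ with the shell
\[
\Omega:=\{p+x_3n(p):\ p\in S,\ x_3\in I_h\},
\]
and write $x=(x',x_3)$. The volume element is $dx=J\,dA\,dx_3$, with $J=1+O(h)$ smooth. We denote by $\nabla'$ the derivatives in $x'$ at fixed $x_3$. Greek indices take the values $1,2$, and in a chart we set $g_\alpha:=\partial_\alpha(\theta+x_3n)$.

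Unless stated otherwise, vectors and matrices are expressed in Cartesian components. For a symmetric matrix $\xi$ we put $\xi_\tg:=\Pi\xi\Pi$, where $\Pi:=I-n\otimes n$. We call $\xi$ \emph{tangential} if $\xi n=0$. Note that $|\xi-\xi_\tg|\le2|\xi n|$. The norms of $L^r(\Omega)$ and $L^r(G\times I_h)$ are denoted by $\|\cdot\|_r$ and $\|\cdot\|_{r,G}$, and $\|f\|_\av^2:=\fint_\Omega|f|^2dx$.

\subsection{Korn-type inequalities and the divergence equation}
We use the following classical facts, see \cite{Resh,Temam} for (a) and (c), and \cite[Lemma III.3.1]{Galdi} for (b).

\begin{lemma}\label{lem:classical}
Let $G\subset\R^3$ be a domain of diameter $d$ which is star-shaped with respect to a ball of radius $cd$. The constants in {\rm(a)} and {\rm(b)} depend only on $c$.
\begin{enumerate}[label={\rm(\alph*)}]
\item For every $v\in BD(G)$ there is a rigid motion $R$ with $\|v-R\|_{L^1(G)}\le Cd\,|Ev|(G)$.
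\item Every $f\in L^2(G)$ of zero mean is the divergence of some $v\in H^1_0(G;\R^3)$ with $\|\nabla v\|_{L^2}+d^{-1}\|v\|_{L^2}\le C\|f\|_{L^2}$.
\item Let $1<q<\infty$, let $D\subset\R^2$ be a rectangle with sides between $3L$ and $6L$, and let $Q'\subset D$ be a square of side $L$. If $w\in W^{1,q}(D;\R^2)$, and $w$ and $\partial_1w_2-\partial_2w_1$ have zero mean on $Q'$, then $\|\nabla w\|_{L^q}+L^{-1}\|w\|_{L^q}\le C_q\|Ew\|_{L^q}$.
\end{enumerate}
\end{lemma}

Consider the image under $\theta+x_3n$ of a box whose sides are comparable to $h$. After rescaling, it is a $C^2$-small perturbation of a parallelepiped. Hence (a) and (b) hold on such sets with constants independent of $h$.

\subsection{Sweeping processes}
The next result is due to Moreau \cite{Moreau}. The forcing term is removed by subtracting its primitive.

\begin{theorem}\label{thm:moreau}
Let $C(t)$, $t\in[0,T]$, be nonempty closed convex subsets of a Hilbert space $H$, Lipschitz in $t$ with constant $c$ for the Hausdorff distance. Let $0\in C(0)$ and $G\in L^\infty(0,T;H)$. There is a unique Lipschitz map $\sigma$ such that $\sigma(0)=0$, $\sigma(t)\in C(t)$, and $\langle\dot\sigma-G,\tau-\sigma\rangle\ge0$ for a.e.\ $t$ and all $\tau\in C(t)$. It satisfies $\|\dot\sigma\|\le c+2\|G\|_{L^\infty}$.
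\end{theorem}

\section{Setting of the problem}\label{sec:setting}

\subsection{Phase decomposition}\label{sec:phases}
Let $0<h\le\eps\le1$. The material is described by a compliance tensor $\A(x)$ and by a set $K(x)$ of admissible symmetric stresses. Both are measurable in $x\in\Omega$ and may depend on $h$ and $\eps$. We assume the following for a fixed small $c_0\in(0,r_0)$.

\begin{enumerate}[label=(A\arabic*)]
\item The tensor $\A(x)$ is symmetric and $c_0\le\A(x)\le c_0^{-1}$. The set $K(x)$ is closed and convex, and
\[
\{|\xi_{\rm dev}|\le c_0\}\subset K(x)\subset\{|\xi_{\rm dev}|\le c_0^{-1}\}.
\]
\item There is a closed set $\Gamma\subset S$ of interfaces whose $r$-neighborhood has area at most $r/(c_0\eps)$ for all $r>0$. If $p,p'$ are joined by a curve of length $d$ in $S\setminus\Gamma$, then for all $x_3$
\[
|\A(p,x_3)-\A(p',x_3)|\le\frac d{c_0\eps},\qquad K(p,x_3)\subset\Big(1+\frac d{c_0\eps}\Big)K(p',x_3).
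\]
\item (\emph{Ordering of the phases.}) For every $p\in S$ there are a chart at $p$ and a unit vector $b\in\R^2$ with two properties. First,
\[
K(x'+a,x_3)\subset\Big(1+\frac{|a|}{c_0\eps}\Big)K(x',x_3)
\]
whenever $x',x'+a\in Q(p,c_0\eps)\cap S\setminus\Gamma$ and $a$ lies in the cone generated by the ball $B(b,c_0)$. Second, if a side $\{x_\alpha=0\}$ meets $Q(p,c_0\eps)$, then $b_\alpha\ge c_0$ if the side is clamped, and $b_\alpha\le-c_0$ if it is free.
\end{enumerate}

\begin{remark}
No regularity in $x_3$ is required. A material that satisfies (A1) and is uniformly Lipschitz in $x'$ is admissible with $\Gamma=\emptyset$ and any $\eps\le1$.

Suppose instead that $\Gamma$ consists of curves which are uniformly Lipschitz graphs at scale $\eps$, at distance at least of order $\eps$ from each other and from $\partial S$. Then (A3) holds if along each curve one of the two adjacent yield sets contains the other: one lets $b$ point towards the weaker phase. This is the ordering of \cite{BDV2}, and it is automatic for homogeneous von Mises phases.
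\end{remark}

\subsection{The three-dimensional problem}
Let $V:=\{v\in H^1(\Omega;\R^3):v=0\text{ on }\Gamma_D\times I_h\}$. A \emph{load} is a linear functional $\cL$ on $V$ for which
\begin{equation}\label{eq:loadnorm}
\|\cL\|:=\eps\sup_{v\in V\setminus\{0\}}\frac{|\cL(v)|}{\|v\|_1+h\|Ev\|_1}<\infty .
\end{equation}
For a body force $f$ and a traction $hg$ on the two faces, one has $\|\cL\|\lesssim\eps(\sup|f|+\sup|g|)$. This follows from the trace inequality in $BD$ on cells of size $h$. The set of equilibrated stresses is
\[
\cS^{\td}(\cL):=\Big\{\sigma\in L^2(\Omega;\R^{3\times3}_{\rm sym}):\ \int_\Omega\sigma:Ev\,dx=\cL(v)\ \text{ for all }v\in V\Big\}.
\]

\subsection{The reduced problem}
The admissible displacements of the midsurface form the space
\[
U:=\{u\in H^1(S;\R^3):\ u\cdot n\in H^2(S),\ u=0\text{ and }\nabla(u\cdot n)=0\text{ on }\Gamma_D\}.
\]
Let $F_1,F_2$ be the fundamental forms of $S$. Koiter's tensors $\sm(u)$ and $\sk(u)$ are the linearized changes of $\frac12F_1$ and $F_2$ under $u$. We regard them as tangential matrix fields. The \emph{Koiter strain} and the \emph{Kirchhoff--Love lift} of $u$ are
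\[
e(u):=\sm(u)-x_3\sk(u),\qquad u^{\KL}:=u-x_3(\nabla u)^Tn .
\]
If $u\in U$, then $u^\KL\in V$.

The lift is the linearized change of $\theta+x_3n$. Hence $Eu^\KL$ is tangential, and its covariant components are the linearized change of $\frac12(F_1-2x_3F_2+x_3^2F_2F_1^{-1}F_2)$. It follows that
\begin{equation}\label{eq:koiter}
|Eu^\KL-e(u)|\lesssim h\big(|\sm(u)|+h|\sk(u)|\big),\qquad
\|Eu^\KL\|_1\simeq\|e(u)\|_1\simeq h\int_S\big(|\sm(u)|+h|\sk(u)|\big)\,dA .
\end{equation}
The equilibrated stresses of the shell model are
\[
\cS^{\sh}(\cL):=\Big\{s\in L^2(\Omega;\R^{3\times3}_{\rm sym}):\ sn=0,\ \int_S\int_{I_h}s:e(u)\,dx_3\,dA=\cL(u^\KL)\ \text{ for all }u\in U\Big\}.
\]
These are Koiter's equilibrium equations for the resultants $\int s\,dx_3$ and $\int x_3s\,dx_3$. The resultants of tangential fields with values in $K$ make up Ilyushin's yield domain.

We write $\sigma\in\nu K$ if $\sigma(x)\in\nu K(x)$ for a.e.\ $x$. By (A1), a tangential field $s\in\nu K$ satisfies $|s|\lesssim\nu$. For $\bullet\in\{\td,\sh\}$ we set
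\begin{equation}\label{eq:mu}
\begin{aligned}
\cK^\bullet(\cL)&:=\{\sigma\in\cS^\bullet(\cL):\sigma\in K\},\\
\mu^\bullet(\cL)&:=\inf\{\nu>0:\ \text{some }\sigma\in\cS^\bullet(\cL)\text{ satisfies }\sigma\in\nu K\}\in[0,\infty].
\end{aligned}
\end{equation}
The \emph{collapse multiplier} of $\cL$ is $\lambda^\bullet(\cL):=1/\mu^\bullet(\cL)$.

\subsection{Definition of quasistatic evolutions}
We prescribe loads $\cL(t)$ with $\cL(0)=0$. We also prescribe a boundary datum $u_D(t)$, Lipschitz in time with values in the space obtained from $U$ by dropping the boundary conditions.

\begin{definition}\label{def:evol}
A \emph{three-dimensional evolution} is a Lipschitz map $\sigma:[0,T]\to L^2$ such that $\sigma(0)=0$, $\sigma(t)\in\cK^\td(\cL(t))$, and for a.e.\ $t$
\begin{equation}\label{eq:VI3}
\int_\Omega(\A\dot\sigma-E\dot u_D^\KL):(\tau-\sigma)\,dx\ge0\qquad\text{for all }\tau\in\cK^\td(\cL(t)).
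\end{equation}
A \emph{shell evolution} is a Lipschitz map $s:[0,T]\to L^2$ such that $s(0)=0$, $s(t)\in\cK^\sh(\cL(t))$, and for a.e.\ $t$
\begin{equation}\label{eq:VI2}
\int_S\int_{I_h}(\A\dot s-e(\dot u_D)):(\tau-s)\,dx_3\,dA\ge0\qquad\text{for all }\tau\in\cK^\sh(\cL(t)).
\end{equation}
\end{definition}

Inequality \eqref{eq:VI3} is the classical stress formulation of Prandtl--Reuss plasticity \cite{Johnson,Suquet}. For its relation to the energetic formulation see \cite[Section 6]{DDM}.

\section{Approximation results}\label{sec:approx}

We fix $\kappa\in(0,\frac14)$, define $q>1$ by $1-\frac1q=\frac14-\kappa$, and set
\[
\delta:=\gamma^\kappa,\qquad \ell:=h\gamma^{-1/4},\qquad L:=c_1\sqrt{h\eps},\qquad\varpi:=(L/h)^{2(1-1/q)} .
\]
The small constant $c_1$ is fixed in Lemma \ref{lem:korn}. From now on $\gamma\le\gamma_0$, with $\gamma_0$ so small that $h\ll\ell\ll L\ll c_0\eps$. We will use the relations
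\begin{equation}\label{eq:scales}
\frac h\ell+\frac\ell L+\frac\ell\eps+\ell\lesssim\gamma^{1/4},\qquad
\varpi\gamma^{1/4}\lesssim\delta,\qquad
\frac L\eps\le\gamma^{1/2},\qquad
L\le\frac{L^2}h=c_1^2\eps .
\end{equation}

\subsection{Auxiliary results}

We begin with a corrector for the transverse strain.

\begin{lemma}\label{lem:Z}
Let $\xi:\Omega\to\R^3$ satisfy $\xi,\nabla'\xi,\nabla'^2\xi\in L^2$. There is a unique $z=Z\xi\in H^1(\Omega;\R^3)$ with $(Ez)n=\xi$ and $z=0$ on $\{x_3=0\}$. It vanishes near $\Gamma_D\times I_h$ if $\xi$ does. On each fibre $\{x'\}\times I_h$,
\[
|z|\lesssim\int_{I_h}\big(|\xi|+h|\nabla'\xi|\big)\,dx_3,\qquad
|(Ez)_\tg|\lesssim\int_{I_h}\big(|\xi|+|\nabla'\xi|+h|\nabla'^2\xi|\big)\,dx_3 .
\]
\end{lemma}

\begin{proof}
Write $z=\sum_\alpha z^\alpha g_\alpha+z_3n$. Since $g_\alpha\cdot\partial_\beta n$ is symmetric in $\alpha,\beta$, the equation reads
\[
\partial_3z_3=\xi\cdot n,\qquad\sum_\beta(g_\alpha\cdot g_\beta)\,\partial_3z^\beta=2\xi\cdot g_\alpha-\partial_\alpha z_3 .
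\]
Integrate from $x_3=0$, and use $|(Ez)_\tg|\lesssim\sum_\alpha|\nabla'z^\alpha|+|z|$.
\end{proof}

By uniqueness, a smooth field with tangential strain is the lift of its restriction to $S$. This applies in particular to rigid motions.

The next lemma splits off a Kirchhoff--Love part whose strain has better integrability. If $v\in BD(\Omega)$, we read $\|Ev\|_{1,G}$ as the total variation of the strain of the extension by zero, which includes the jump on the clamped edges.

\begin{lemma}\label{lem:KLpart}
Let $v\in V$, or more generally $v\in BD(\Omega)$. There is a smooth $u\in U$, vanishing near $\Gamma_D$, such that for every open $G\subset S$ and $r\in\{1,q\}$
\begin{equation}\label{eq:KLpart}
\|v-u^\KL\|_1\lesssim h\|Ev\|_1,\qquad\|Eu^\KL\|_{r,G}\lesssim h^{-3(1-1/r)}\|Ev\|_{1,G^+}.
\end{equation}
Here $G^+$ is a neighborhood of $G$ of width $O(h)$.
\end{lemma}

\begin{proof}
Cover $S$ by cells $G_k=Q(p_k,h)\cap S$ with bounded overlap. Take a subordinate partition of unity $\{\eta_k\}$ with $|\nabla^i\eta_k|\lesssim h^{-i}$ for $i\le3$. Let $D_k:=D(p_k,Ch)$, where $C\ge2$ is so large that $D_k$ contains every cell meeting $G_k$, and put $N_k:=\|Ev\|_{1,D_k}$.

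By Lemma \ref{lem:classical}(a) there are rigid motions $R_k$ with $\|v-R_k\|_{1,D_k}\lesssim hN_k$. If $\overline G_k$ meets $\Gamma_D$, then $v$ vanishes on a fixed portion of $D_k\times I_h$. In that case $\|R_k\|_{1,D_k}\lesssim hN_k$, and we may and do take $R_k=0$.

The field $W:=\sum_k\eta_kR_k$ is smooth, vanishes near $\Gamma_D\times I_h$, and satisfies $\|v-W\|_1\lesssim h\|Ev\|_1$. Let $\tilde N_k$ be the sum of the $N_l$ over the cells $G_l$ meeting $G_k$. For such $l$ we have $\|R_l-R_k\|_{1,G_k}\lesssim h\tilde N_k$. Since $EW=\sum_l\nabla\eta_l\odot(R_l-R_k)$, the equivalence of norms on affine maps gives
\[
|\nabla'^iEW|\lesssim h^{-3-i}\tilde N_k\quad\text{on }G_k\times I_h,\qquad i=0,1,2 .
\]
By Lemma \ref{lem:Z}, the field $z:=Z((EW)n)$ satisfies $|z|+h|Ez|\lesssim h^{-2}\tilde N_k$ on $G_k\times I_h$. The strain of $W-z$ is tangential, so $W-z=u^\KL$ for a smooth $u$ vanishing near $\Gamma_D$. Summing over the cells, and using $\sum\tilde N_k^r\le(\sum\tilde N_k)^r$, we obtain \eqref{eq:KLpart}.
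\end{proof}

For a displacement $w$ of the midsurface we write $\cE w:=Ew^\KL$. In a chart we use the components $w_\alpha:=w\cdot\partial_\alpha\theta$, $w':=(w_1,w_2)$ and $w_3:=w\cdot n$. Then $n\cdot\partial_\alpha w-\partial_\alpha w_3$ is a linear function of $w'$ with smooth coefficients. Differentiating the lift, we find
\begin{equation}\label{eq:structure}
\cE w=\mathsf c(x)\big[\nabla w',\,x_3\nabla^2w_3,\,x_3\nabla w_3,\,w',\,w_3\big],
\end{equation}
where the linear map $\mathsf c(x)$ is smooth in $x$ and independent of $h$. More precisely,
\begin{equation}\label{eq:leading}
(\cE w)g_\alpha\cdot g_\beta=\tfrac12(\partial_\alpha w_\beta+\partial_\beta w_\alpha)-x_3\partial_{\alpha\beta}w_3
+O\big(h|\nabla w'|+h^2|\nabla^2w_3|+h|\nabla w_3|+|w|\big).
\end{equation}
On patches of size $L$ we measure $w$ by
\[
\cJ w:=\Big(\frac{w'}L,\ \frac{h\nabla w_3}L,\ \frac{hw_3}{L^2}\Big),\qquad[w]:=|\cJ w|+L|\nabla\cJ w| .
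\]
By \eqref{eq:scales}, all the arguments of $\mathsf c(x)$ in \eqref{eq:structure} are $O([w])$.

\begin{lemma}\label{lem:korn}
If $c_1$ is small enough, the following holds. Let $D=D(p,3L)$, let $Q'\subset D$ be a square of side $L$, and let $u$ be smooth on $\overline D$. There is a rigid motion $R$, which is zero if $u=0$ on $Q'$, such that
\[
\|[u-R]\|_{q,D}\lesssim\|\cE u\|_{q,D}.
\]
\end{lemma}

\begin{proof}
Consider the six quantities $w_1$, $w_2$, $w_3$, $\partial_1w_3$, $\partial_2w_3$ and $\partial_1w_2-\partial_2w_1$. Their values at a point determine a rigid motion uniquely, with a bound that is uniform in the point. For small $L$ the same is true of their means on $Q'$. Choose $R$ so that these means vanish for $w:=u-R$.

Apply Lemma \ref{lem:classical}(c) to $w'$, and the Poincar\'e inequality to $\nabla w_3$ and $w_3$. Separating the even and the odd part in $x_3$, we get
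\[
\|[w]\|_{q,D}\le C\big(\|Ew'\|_{q,D}+h\|\nabla^2w_3\|_{q,D}\big)\le C\|Ew'-x_3\nabla^2w_3\|_{q,D},
\]
with $C$ independent of $c_1$. The remainder in \eqref{eq:leading} is at most $C(h+L+L^2/h)[w]\le Cc_1^2[w]$, so it can be absorbed if $c_1$ is small. Finally, $\cE w=\cE u$.
\end{proof}

\subsection{Averaging along the midsurface}
Choose a maximal family of points $p_j\in S$ whose mutual distances are at least a small multiple of $L$. Let each $p_j$ carry the chart and the vector $b_j$ given by (A3). Put $Q_j:=Q(p_j,L)\cap S$ and $D_j:=D(p_j,3L)$. These sets have bounded overlap. Choose smooth functions $\chi_j\ge0$ on $S$, supported in $Q_j$, with $\sum_j\chi_j^2=1$ and $|\nabla^i\chi_j|\lesssim L^{-i}$ for $i\le3$. Set $\psi_j:=\chi_j^2$.

We call $j$ \emph{regular} if $Q(p_j,3L)$ meets neither $\Gamma$ nor $\partial S$. Let $\rho_r$ be a standard even mollifier on $\R^2$, supported in $\overline B(0,r)$, and define
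\[
\varphi_j:=\rho_\ell*\rho_\ell\quad\text{if $j$ is regular},\qquad\varphi_j:=\rho_{c_0\ell/2}(\cdot-\ell b_j)\quad\text{otherwise}.
\]
For a field $f$ on $\Omega$, extended by zero, we set
\[
Pf:=\sum_j\psi_j\,(\varphi_j*f),\qquad(\varphi_j*f)(x):=\int\varphi_j(a)f(x'-a,x_3)\,da .
\]
The $j$-th convolution is taken in the chart at $p_j$, and acts on Cartesian components. If $dx=J_j\,dx'dx_3$ in that chart, the adjoint of $P$ in $L^2(\Omega)$ is
\begin{equation}\label{eq:adjoint}
P^*\sigma(x)=\sum_j\int\varphi_j(a)\,\frac{J_j(x'+a,x_3)}{J_j(x)}\,\psi_j(x'+a)\,\sigma(x'+a,x_3)\,da .
\end{equation}

\begin{lemma}\label{lem:P}
\begin{enumerate}[label={\rm(\alph*)}]
\item If $x'\in Q_j$ and $a\in\operatorname{supp}\varphi_j$, then $x'-a\in D_j$. The field $Pf$ vanishes near $\Gamma_D\times I_h$, and $P^*\sigma$ vanishes near $\Gamma_N\times I_h$.
\item $\|\nabla'^iPf\|_1\lesssim\ell^{-i}\|f\|_1$ for $i=0,1,2$.
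\item If $\sigma\in\nu K$, then $P^*\sigma\in(1+C\delta)\nu K$.
\end{enumerate}
Statements {\rm(a)} and {\rm(b)} remain true if the sums are restricted to any set of indices.
\end{lemma}

\begin{proof}
Suppose that a side meets $Q(p_j,3L)$, and let $a\in\operatorname{supp}\varphi_j$. By (A3), the component of $a$ normal to this side has size at least $c_0\ell/2$. It points into $S$ if the side is clamped, and out of $S$ if it is free. This proves (a). Statement (b) follows by differentiating $\psi_j$ and $\varphi_j$.

For (c), note that the weights in \eqref{eq:adjoint} are nonnegative and have total mass at most $1+C\ell/L$. Each value of $\sigma$ that occurs there belongs to $(1+C\ell/\eps)\nu K(x)$, by (A2) for regular $j$ and by (A3) otherwise. We conclude because $K(x)$ is closed, convex and contains $0$.
\end{proof}

\subsection{Averages of symmetrized gradients}
We can now prove the main result of this section.

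\begin{proposition}\label{prop:kin}
For every $v\in V$ there is a smooth $\tilde u\in U$, vanishing near $\Gamma_D$, such that $\tilde v:=\tilde u^\KL$ satisfies
\begin{equation}\label{eq:kin}
\|E\tilde v-(PEv)_\tg\|_1+h\|\nabla'E\tilde v\|_1+\eps^{-1}\|\tilde v-v\|_1\lesssim\delta\|Ev\|_1 .
\end{equation}
In particular, for every load $\cL$,
\begin{equation}\label{eq:kinload}
\|E\tilde v\|_1\lesssim\|Ev\|_1,\qquad|\cL(\tilde v)-\cL(v)|\lesssim\delta\|\cL\|\,\|Ev\|_1 .
\end{equation}
\end{proposition}

\begin{proof}
We split the proof into three steps, and write $N:=\|Ev\|_1$.

\smallskip\noindent\textbf{Step 1: \emph{Construction.}}
Let $u$ be given by Lemma \ref{lem:KLpart}. Apply Lemma \ref{lem:korn} on each $D_j$, obtaining $R_j$ and $w_j:=u-R_j$. If a clamped side meets $Q(p_j,2L)$, we place $Q'$ beyond this side, so that $R_j=0$. By H\"older's inequality and \eqref{eq:KLpart},
\begin{equation}\label{eq:sumw}
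\sum_j\|[w_j]\|_{1,D_j}\lesssim(hL^2)^{1-1/q}\sum_j\|\cE u\|_{q,D_j}\lesssim\varpi N .
\end{equation}
Let $\tilde w_j$ be the field on $Q_j$ whose three components in the chart at $p_j$ are the convolutions of those of $w_j$ with $\varphi_j$. With $d_j:=\tilde w_j-w_j$, we define
\[
\tilde u:=\sum_j\psi_j(R_j+\tilde w_j)=u+\sum_j\psi_jd_j .
\]
This field is smooth. By the choice of the $R_j$ and of the kernels, it vanishes near $\Gamma_D$.

The operator $\cJ$ has constant coefficients, and $D_j$ is convex. Hence Lemma \ref{lem:P}(a) gives
\begin{equation}\label{eq:dj}
\|\cJ d_j\|_{1,Q_j}\lesssim\frac\ell L\|[w_j]\|_{1,D_j},\qquad
\|\nabla\cJ d_j\|_{1,Q_j}\lesssim\frac1L\|[w_j]\|_{1,D_j}.
\end{equation}
We have $|(\psi_jd_j)^\KL|\lesssim(L^2/h)|\cJ d_j|\le\eps|\cJ d_j|$ pointwise. Together with \eqref{eq:KLpart} and \eqref{eq:sumw}, this yields
\[
\|\tilde v-v\|_1\lesssim\big(\eps\varpi\ell/L+h\big)N\lesssim\eps\delta N .
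\]

\smallskip\noindent\textbf{Step 2: \emph{The strain of $\tilde v$.}}
By \eqref{eq:structure}, $\cE(\psi_jd)-\psi_j\cE d=\mathsf g_j\cJ d$. Here the linear map $\mathsf g_j(x)$ is supported over $Q_j$ and satisfies $|\mathsf g_j|+L|\nabla'\mathsf g_j|\lesssim1$. Since $\cE w_j=\cE u$ and $\sum_j\psi_j=1$, we obtain
\begin{equation}\label{eq:Etilde}
E\tilde v=\sum_j\psi_j\,\cE\tilde w_j+\sum_j\mathsf g_j\,\cJ d_j .
\end{equation}
The convolution commutes with the differential operators inside the bracket of \eqref{eq:structure}, and $\mathsf c$ is Lipschitz. Therefore
\[
\|\cE\tilde w_j-\varphi_j*\cE u\|_{1,Q_j}\lesssim\ell\,\|[w_j]\|_{1,D_j},\qquad
\|\cE\tilde w_j\|_{1,Q_j}+\ell\|\nabla'\cE\tilde w_j\|_{1,Q_j}\lesssim\|[w_j]\|_{1,D_j}.
\]
We insert these bounds and \eqref{eq:dj} in \eqref{eq:Etilde}, and use \eqref{eq:sumw}:
\begin{equation}\label{eq:step2}
\|E\tilde v-P\cE u\|_1+h\|\nabla'E\tilde v\|_1\lesssim\Big(\ell+\frac\ell L+\frac h\ell\Big)\varpi N\lesssim\delta N .
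\end{equation}

\smallskip\noindent\textbf{Step 3: \emph{The remainder.}}
The field $r:=v-u^\KL$ belongs to $H^1(D_j\times I_h)$ for every $j$, and $\|r\|_1+h\|Er\|_1\lesssim hN$. Its tangential strain contains no derivative in $x_3$. That is, $(Er)_\tg=\sum_\alpha\mathsf c_\alpha(x)\partial_\alpha r$ with smooth coefficients. Moving the derivatives onto the kernel, we get
\[
\|\varphi_j*(Er)_\tg\|_{1,Q_j}\lesssim\ell^{-1}\|r\|_{1,D_j}.
\]
Since $\Pi$ is Lipschitz, $(\varphi_j*Er)_\tg$ differs from $\varphi_j*(Er)_\tg$ by $O(\ell\,\varphi_j*|Er|)$. Thus $\|(PEr)_\tg\|_1\lesssim(h/\ell+\ell)N$.

As $E\tilde v$ is tangential, this estimate and \eqref{eq:step2} complete the proof of \eqref{eq:kin}. The bounds \eqref{eq:kinload} follow from Lemma \ref{lem:P}(b) and \eqref{eq:loadnorm}.
\end{proof}

\section{Statics and duality}\label{sec:statics}

\subsection{Transverse stresses}
The yield condition does not bound the pressure. We therefore split a three-dimensional stress as
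\[
\sigma=\sigma^\circ+\pi I,\qquad\pi:=\sigma n\cdot n .
\]
Then $\sigma^\circ=\sigma_{\rm dev}-(\sigma_{\rm dev}n\cdot n)I$. Hence $\sigma^\circ n\cdot n=0$, and $|\sigma^\circ|\lesssim\nu$ if $\sigma\in\nu K$.

\begin{lemma}\label{lem:pressure}
Let $\sigma\in\cS^\td(\cL)$ with $\sigma\in\nu K$, and set $\bar\nu:=\nu+\|\cL\|$. Then $\|\sigma\|_\av\lesssim\bar\nu$. Moreover,
\begin{align}
\Big|\int_\Omega\pi\zeta\,dx\Big|&\lesssim\bar\nu\big(\gamma\|\zeta\|_1+h\|\nabla'\zeta\|_1\big),\label{eq:pi}\\
\Big|\int_\Omega\sigma^\circ n\cdot\xi\,dx\Big|&\lesssim\bar\nu\big(\gamma\|\xi\|_1+h\|\nabla'\xi\|_1+h^2\|\nabla'^2\xi\|_1\big),\label{eq:shear}
\end{align}
for all $\zeta,\xi$ that vanish near $\Gamma_D\times I_h$ and belong to $L^2$ together with the derivatives shown.
\end{lemma}

\begin{proof}
Equilibrium reads
\begin{equation}\label{eq:equil}
\int_\Omega\sigma^\circ:Ez\,dx+\int_\Omega\pi\dv z\,dx=\cL(z),\qquad z\in V .
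\end{equation}
Let $G=Q(p,h)\cap S$. Extend $\pi$ from $G\times I_h$ to $G\times(-\frac h2,\frac{3h}2)$ by the constant that makes its mean zero, and apply Lemma \ref{lem:classical}(b) there. Restricting the resulting field to $\Omega$, and extending it by zero, gives $z\in V$ with $\dv z=\pi$ on $G\times I_h$. By \eqref{eq:equil} and \eqref{eq:loadnorm},
\[
\|\pi\|_{2,G}^2\lesssim(\nu+\gamma\|\cL\|)\,h^{3/2}\|\pi\|_{2,G}.
\]
Thus $\|\pi\|_{2,G}^2\lesssim\bar\nu^2h^3$, and summation over a cover of $S$ proves the first claim.

To prove \eqref{eq:pi}, take $z=z_3n$ with $z_3:=J^{-1}\int_0^{x_3}J\zeta$. Then $\dv z=\zeta$ and
\[
Ez=\partial_3z_3\,n\otimes n+O(|\nabla'z_3|+|z_3|).
\]
The first term does not contribute to $\sigma^\circ:Ez$. Moreover, $\|z_3\|_1\lesssim h\|\zeta\|_1$ and $\|\nabla'z_3\|_1\lesssim h(\|\zeta\|_1+\|\nabla'\zeta\|_1)$. In particular $|\cL(z)|\lesssim\gamma\|\cL\|(\|\zeta\|_1+h\|\nabla'\zeta\|_1)$. Since $h\le\gamma$, \eqref{eq:equil} gives \eqref{eq:pi}.

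In \eqref{eq:shear} we may assume that $\xi\cdot n=0$. Then $z:=Z\xi\in V$ has $z_3=0$, and the equations in the proof of Lemma \ref{lem:Z} give
\[
\|z\|_1\lesssim h\|\xi\|_1,\qquad\|\nabla'^i(Ez)_\tg\|_1\lesssim h\sum_{k\le i+1}\|\nabla'^k\xi\|_1\quad(i=0,1).
\]
Also $Ez=2\,\xi\odot n+(Ez)_\tg$ and $\dv z=\operatorname{tr}(Ez)_\tg$. The claim follows from \eqref{eq:equil}, and from \eqref{eq:pi} with $\zeta=\dv z$.
\end{proof}

\begin{lemma}\label{lem:plane}
Under the assumptions of Lemma \ref{lem:pressure},
\begin{equation}\label{eq:plane}
\|P^*\sigma-(P^*\sigma^\circ)_\tg\|_\infty\lesssim\delta\bar\nu .
\end{equation}
Every partial sum in \eqref{eq:adjoint} is bounded in $L^\infty$ by $C\bar\nu$.
\end{lemma}

\begin{proof}
For scalar $f\in L^2$, Lemma \ref{lem:P} and \eqref{eq:pi} give $|\int\pi\,Pf\,dx|\lesssim\bar\nu(\gamma+h/\ell)\|f\|_1$. Hence $\|P^*\pi\|_\infty\lesssim\delta\bar\nu$. The same argument applies to partial sums, and this proves the second claim because $\sigma^\circ$ is bounded.

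In the same way \eqref{eq:shear} gives $\|P^*(\sigma^\circ n)\|_\infty\lesssim\delta\bar\nu$. Since $(P^*\sigma^\circ)n=P^*(\sigma^\circ n)+O(\ell\nu)$, we obtain \eqref{eq:plane}.
\end{proof}

\subsection{Transfer of admissible stresses}

\begin{proposition}\label{prop:transfer}
Let $(\bullet,\diamond)$ be either $(\sh,\td)$ or $(\td,\sh)$. Let $\sigma\in\cS^\bullet(\cL)$ with $\sigma\in\nu K$, and set $\bar\nu:=\nu+\|\cL\|$. Then there is $\tau\in\cS^\diamond(\cL)$ such that
\[
\|\tau-P^*\sigma\|_\infty\lesssim\delta\bar\nu,\qquad\tau\in(\nu+C\delta\bar\nu)K .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:P}(c) and (A1), the second property follows from the first. Given $v\in V$, we let $\tilde v$ be as in Proposition \ref{prop:kin}. We write $\approx$ for equality up to $O(\delta\bar\nu\|Ev\|_1)$.

\smallskip\noindent\textbf{Step 1: \emph{From the shell to the three-dimensional body.}}
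Here $\sigma$ is tangential and $|\sigma|\lesssim\nu$. For $v\in V$ we use in turn \eqref{eq:kin}, \eqref{eq:koiter} and \eqref{eq:kinload}:
\[
\int_\Omega P^*\sigma:Ev\,dx=\int_\Omega\sigma:(PEv)_\tg\,dx\approx\int_\Omega\sigma:E\tilde v\,dx
\approx\int_S\int_{I_h}\sigma:e(\tilde u)\,dx_3\,dA=\cL(\tilde v)\approx\cL(v).
\]
Thus $Ev\mapsto\cL(v)-\int P^*\sigma:Ev\,dx$ is a well-defined functional of norm $O(\delta\bar\nu)$ on a subspace of $L^1$. By the Hahn--Banach theorem it is represented by a symmetric field $\tau'$ with $\|\tau'\|_\infty\lesssim\delta\bar\nu$. We take $\tau:=P^*\sigma+\tau'$.

\smallskip\noindent\textbf{Step 2: \emph{From the three-dimensional body to the shell.}}
Let $u\in U$ and $v:=u^\KL$. Since $Ev$ is tangential, $\|PEv-(PEv)_\tg\|_1\lesssim\ell\|Ev\|_1$. By \eqref{eq:koiter}, \eqref{eq:kin} and \eqref{eq:equil},
\[
\int_S\int_{I_h}(P^*\sigma^\circ)_\tg:e(u)\,dx_3\,dA\approx\int_\Omega\sigma^\circ:PEv\,dx\approx\int_\Omega\sigma^\circ:E\tilde v\,dx
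=\cL(\tilde v)-\int_\Omega\pi\dv\tilde v\,dx .
\]
The last integral is $\approx0$, by \eqref{eq:pi} and the bound on $\nabla'E\tilde v$ in \eqref{eq:kin}. Also $\cL(\tilde v)\approx\cL(v)$.

We now apply the Hahn--Banach theorem on the subspace $\{e(u):u\in U\}$ of the tangential $L^1$ fields. It gives a tangential $\tau'$ with $\|\tau'\|_\infty\lesssim\delta\bar\nu$ such that $\tau:=(P^*\sigma^\circ)_\tg+\tau'$ belongs to $\cS^\sh(\cL)$. We conclude by \eqref{eq:plane}.
\end{proof}

\subsection{Collapse loads}

\begin{theorem}\label{thm:collapse}
Assume {\rm(A1)--(A3)} and let $\kappa\in(0,\frac14)$. There are $\gamma_0,C>0$, depending only on $S$, its edges, $c_0$ and $\kappa$, such that for $\gamma\le\gamma_0$ and every load $\cL$
\[
\mu^\td(\cL)\le(1+C\gamma^\kappa)\mu^\sh(\cL)+C\gamma^\kappa\|\cL\|,\qquad
\mu^\sh(\cL)\le(1+C\gamma^\kappa)\mu^\td(\cL)+C\gamma^\kappa\|\cL\| .
\]
In particular, if $0<\lambda^\sh(\cL)<\infty$, then
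\[
\Big|\frac{\lambda^\sh(\cL)}{\lambda^\td(\cL)}-1\Big|\le C\big(1+\lambda^\sh(\cL)\|\cL\|\big)\gamma^\kappa .
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:transfer} in both directions, and take the infimum over $\nu$. The last estimate follows on dividing by $\mu^\sh(\cL)$.
\end{proof}

\begin{remark}
The factor $\lambda^\sh\|\cL\|$ measures the concentration of the load at collapse. It is bounded for any fixed nonzero body force $f\in L^\infty(S;\R^3)$. Indeed, testing equilibrium with one smooth $u\in U$ such that $\int_Sf\cdot u\,dA\ne0$ shows that $\lambda^\sh$ is bounded. The relative error is then $O(\gamma^\kappa)$, however fast $\lambda^\sh$ tends to zero.

More concentrated loads are covered by decreasing $\eps$. Consider a homogeneous circular cylinder under a radial ring load $h^{3/2}$ per unit length, spread over a band of width $h$. With $\eps=\sqrt h$ we have $\|\cL\|\lesssim1$. A radial test field of width $\sqrt h$ gives $\lambda^\sh\lesssim1$. Hence the shell model is asymptotically exact in the problem of \cite{Drucker} as well.
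\end{remark}

\section{Quasistatic evolutions}\label{sec:evol}

\subsection{The error estimate}

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3)} and let $\kappa\in(0,\frac14)$. Suppose that $\cL(0)=0$, and that for some $\alpha_0\in(0,1)$, $\Lambda>0$ and all $t,t'\in[0,T]$
\begin{gather}
\mu^\sh(\cL(t))\le1-\alpha_0,\qquad\mu^\sh(\cL(t)-\cL(t'))+\|\cL(t)-\cL(t')\|\le\Lambda|t-t'|,\label{eq:safe}\\
|e(\dot u_D)|+\eps|\nabla'e(\dot u_D)|\le\Lambda\quad\text{a.e.}\label{eq:datum}
\end{gather}
There are $\gamma_0,C>0$, depending only on $S$, its edges, $c_0$, $\kappa$, $\alpha_0$, $\Lambda$ and $T$, with the following property. If $\gamma\le\gamma_0$, there exist a unique three-dimensional evolution $\sigma$ and a unique shell evolution $s$, and
\[
\sup_{t\in[0,T]}\fint_\Omega|\sigma(t)-s(t)|^2\,dx\le C\gamma^\kappa .
\]
\end{theorem}

\begin{proof}
We write $\cK^\bullet(t):=\cK^\bullet(\cL(t))$ and $\langle\sigma,\tau\rangle:=\fint_\Omega\A\sigma:\tau\,dx$. Distances refer to $\|\cdot\|_\av$. The proof has three steps.

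\smallskip\noindent\textbf{Step 1: \emph{Existence and uniform bounds.}}
By Theorem \ref{thm:collapse} and \eqref{eq:safe}, for small $\gamma_0$ each of the two models has, at each time, a stress $\varrho\in\cS^\bullet(\cL(t))$ with $\varrho\in(1-\frac{\alpha_0}2)K$. We claim that
\begin{equation}\label{eq:retract}
\dist(\tau,\cK^\bullet(t))\lesssim\eta\qquad\text{if }\tau\in\cS^\bullet(\cL(t))\text{ and }\tau\in(1+\eta)K .
\end{equation}
Indeed, $(1-\vartheta)\tau+\vartheta\varrho\in\cK^\bullet(t)$ for $\vartheta:=\min\{1,2\eta/\alpha_0\}$. Moreover $\|\tau-\varrho\|_\av\lesssim1+\eta$, by Lemma \ref{lem:pressure} if $\bullet=\td$ and by (A1) if $\bullet=\sh$.

Again by Theorem \ref{thm:collapse} and \eqref{eq:safe}, in both models $\cL(t)-\cL(t')$ is equilibrated by a stress in $C|t-t'|K$. Add this stress to an element of $\cK^\bullet(t')$ and apply \eqref{eq:retract}. This shows that $t\mapsto\cK^\bullet(t)$ is Lipschitz, with a constant independent of $h$ and $\eps$.

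By \eqref{eq:koiter} and \eqref{eq:datum}, we have $|E\dot u_D^\KL-e(\dot u_D)|\lesssim h$. Theorem \ref{thm:moreau} now gives existence, uniqueness, and
\begin{equation}\label{eq:apriori}
\|\sigma\|_\av+\|s\|_\av+\|\dot\sigma\|_\av+\|\dot s\|_\av\lesssim1 .
\end{equation}

\smallskip\noindent\textbf{Step 2: \emph{A symmetric substitute for $P^*$.}}
In the chart at $p_j$ put $W_j\tau:=\chi_jJ_j^{1/2}\A^{1/2}\tau$. Define an operator $B$ on $L^2$ by
\[
\int_\Omega\A B\tau:\tau'\,dx=\sum_{j\text{ regular}}\int_{\R^2\times I_h}(\rho_\ell*W_j\tau):(\rho_\ell*W_j\tau')\,dx'dx_3 .
\]
Convolution with $\rho_\ell$ is a contraction, and $\sum_j\chi_j^2=1$. Hence $B$ is symmetric and $0\le B\le\mathrm{Id}$ with respect to $\langle\cdot,\cdot\rangle$. We claim that
\begin{equation}\label{eq:BP}
\|B\tau-P^*\tau\|_\av\lesssim\gamma^{1/4}\qquad\text{for }\tau\in\cK^\td(t)\cup\cK^\sh(t).
\end{equation}

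Explicitly, $B\tau=\sum_{j\text{ regular}}\chi_jJ_j^{-1/2}\A^{-1/2}(\varphi_j*W_j\tau)$. For regular $j$ the kernel $\varphi_j$ is even, and by (A2) the tensor $\A^{1/2}$ is $O(1/\eps)$-Lipschitz in $x'$ on $Q(p_j,3L)$. So the $j$-th terms of $B\tau$ and of \eqref{eq:adjoint} differ by $O(\frac\ell L\,\varphi_j*|\tau|)$, and both are supported over $Q(p_j,2L)$. These terms contribute $O(\ell/L)$ to \eqref{eq:BP}.

The sum of the remaining terms of \eqref{eq:adjoint} is bounded in $L^\infty$. This is clear for shell stresses, and follows from Lemma \ref{lem:plane} for three-dimensional ones. It is supported within distance $O(L)$ of $\Gamma\cup\partial S$, on a set of relative volume $O(L/\eps)=O(\gamma^{1/2})$. This proves \eqref{eq:BP}.

\smallskip\noindent\textbf{Step 3: \emph{Comparison.}}
Let $g:=e(\dot u_D)$ and $G:=\A^{-1}g$. By Proposition \ref{prop:transfer}, \eqref{eq:retract} and \eqref{eq:BP},
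\[
\dist(Bs(t),\cK^\td(t))+\dist(B\sigma(t),\cK^\sh(t))\lesssim\delta .
\]
We test \eqref{eq:VI3} and \eqref{eq:VI2} with the nearest points. Replacing $E\dot u_D^\KL$ by $g$, and $dx_3\,dA$ by $dx$, causes errors $O(h)$ in the averaged integrals. In view of \eqref{eq:apriori},
\begin{equation}\label{eq:two}
\langle\dot\sigma-G,\sigma-Bs\rangle\le C\delta,\qquad\langle\dot s-G,s-B\sigma\rangle\le C\delta .
\end{equation}
Consider
\[
\Phi:=\tfrac12\langle\sigma,\sigma\rangle+\tfrac12\langle s,s\rangle-\langle Bs,\sigma\rangle .
\]
By the symmetry of $B$, \eqref{eq:two} and \eqref{eq:BP},
\[
\dot\Phi=\langle\dot\sigma,\sigma-Bs\rangle+\langle\dot s,s-B\sigma\rangle
\le\langle G,(\mathrm{Id}-B)(\sigma+s)\rangle+C\delta
\le\fint_\Omega(g-Pg):(\sigma+s)\,dx+C\delta .
\]
By \eqref{eq:datum} and Lemma \ref{lem:P}(a), the field $g-Pg$ is bounded, and it is $O(\ell/\eps)$ outside a strip of width $O(\ell)$ along $\Gamma_D$. Hence $\|g-Pg\|_\av\lesssim\ell/\eps+\ell^{1/2}\lesssim\delta$. Since $\Phi(0)=0$, we obtain $\Phi\le C\delta$ on $[0,T]$.

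Finally, with $\sigma_\pm:=\frac12(\sigma\pm s)$,
\[
\Phi=\langle(\mathrm{Id}-B)\sigma_+,\sigma_+\rangle+\langle(\mathrm{Id}+B)\sigma_-,\sigma_-\rangle\ge\frac{c_0}4\|\sigma-s\|_\av^2 .
\]
This concludes the proof.
\end{proof}

\subsection{The limiting regimes}
We now derive models that do not contain $h$. Assume that $\Gamma_D\ne\emptyset$, that $\A$ and $K$ are independent of $h$ and $x_3$ and Lipschitz on $S$, and that $K=-K$. We take $\eps=1$.

Stresses are regarded as functions on $S\times I_1$ through the variable $z:=x_3/h$, and we put $N(s):=\int_{I_1}s\,dz$ and $M(s):=\int_{I_1}zs\,dz$. For $f\in L^\infty(S;\R^3)$ let $\cL_f(v):=\int_S\int_{I_h}f\cdot v\,dx_3\,dA$. A tangential field $s$ belongs to $\cS^\sh(\cL_f)$ if and only if
\begin{equation}\label{eq:rescaled}
\int_S\big(N(s):\sm(u)-hM(s):\sk(u)\big)\,dA=\int_Sf\cdot u\,dA\qquad\text{for all }u\in U .
\end{equation}

\medskip\noindent\textbf{The membrane model.}
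Let $\cS^\mem(f)$ consist of the tangential $L^2$ fields $s$ that are independent of $z$ and satisfy $\int_Ss:\sm(u)\,dA=\int_Sf\cdot u\,dA$ for all $u\in U$.

\medskip\noindent\textbf{The flexural model.}
Let $U_0$ be the space of those $u\in L^1(S;\R^3)$ whose extension by zero across the clamped edges satisfies $\sm(u)=0$ and has a lift of class $BD$, on a shell of fixed small thickness. For such $u$, the tensor $\sk(u)$ is a bounded measure on $S\setminus\Gamma_N$. It may concentrate on hinges, including hinges along $\Gamma_D$.

Let $X$ be the space of continuous tangential fields on $S$ that vanish on $\Gamma_N$. We define $\cS^\flex(f)$ as the set of tangential $L^2$ fields $s$ that are odd in $z$ and satisfy
\[
M(s)\in X,\qquad-\int M(s):d\sk(u)=\int_Sf\cdot u\,dA\quad\text{for all }u\in U_0 .
\]

For $*\in\{\mem,\flex\}$ we define $\mu^*(f)$ as in \eqref{eq:mu}. We let $\cK^*(f)$ be the $L^2$ closure of $\{s\in\cS^*(f):s\in K\}$. Let $w$ be Lipschitz from $[0,T]$ into $C^3(S;\R^3)$, with $\sm(w)=0$ in the flexural case. The data in the two regimes are
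\[
\begin{aligned}
\cL^\mem&:=\cL_f,&\qquad u_D^\mem&:=w,&\qquad g^\mem&:=\sm(\dot w),\\
\cL^\flex&:=h\cL_f,& u_D^\flex&:=w/h,& g^\flex&:=-z\,\sk(\dot w).
\end{aligned}
\]

\begin{theorem}\label{thm:limits}
Let $*\in\{\mem,\flex\}$. As $h\to0$, the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\mu^\td(\cL^*)\to\mu^*(f)$ in $[0,\infty]$.
\item Let $\mu^*(f)<\infty$, and let $\lambda:[0,T]\to\R$ be Lipschitz, with $\lambda(0)=0$ and $\mu^*(f)\max|\lambda|<1$. Then the three-dimensional evolutions with data $\lambda(t)\cL^*$ and $u_D^*$ converge in $C([0,T];L^2(S\times I_1))$. The limit is the unique Lipschitz map $\sigma_0$ such that $\sigma_0(0)=0$, $\sigma_0(t)\in\cK^*(\lambda(t)f)$, and for a.e.\ $t$
\[
\int_{S\times I_1}(\A\dot\sigma_0-g^*):(\tau-\sigma_0)\,dA\,dz\ge0\qquad\text{for all }\tau\in\cK^*(\lambda(t)f).
\]
\end{enumerate}
\end{theorem}

Part (i) is a statement of the kind considered in \cite{MoMi}. We prove it because (ii) depends on it.

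\begin{proof}
For a field $s$ on $S\times I_1$, let $s^\mem$ be its average in $z$, and let $s^\flex$ be its odd part in $z$. Both operations preserve the constraint $s\in\nu K$. We first establish two facts, for every $f$.
\begin{enumerate}[label=(F\arabic*)]
\item Every bounded $s\in\cS^*(f)$ is the $L^\infty$ limit of fields $s_h\in\cS^\sh(\cL^*)$.
\item Let $s_h\in\cS^\sh(\cL^*)$, with $s_h\in\nu K$ and $s_h\rightharpoonup s$ in $L^2$ along a sequence $h\to0$. Then $s^*$ is the weak limit of elements of $\cS^*(f)$ with values in $(\nu+o(1))K$.
\end{enumerate}
For $*=\mem$, (F1) follows from \eqref{eq:rescaled} with $s_h=s$, and (F2) follows by letting $h\to0$ in \eqref{eq:rescaled}. Steps 1 and 2 treat the case $*=\flex$.

\smallskip\noindent\textbf{Step 1: \emph{Proof of {\rm(F1)}.}}
Since $\Gamma_D\neq\emptyset$, the Poincar\'e inequality and the compact embedding of $BD$ in $L^1$ (see \cite{Temam}) apply to the lifts on a shell of fixed thickness. They show that $\sk$ is injective on $U_0$, and give the following property.
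\begin{enumerate}[label=(C)]
\item If $u_k\in U\cup U_0$, $\sm(u_k)\to0$ in $L^1$, and $\sk(u_k)$ has bounded mass, then a subsequence converges in $L^1$ to some $u\in U_0$, and $\sk(u_k)\to\sk(u)$ weakly* in $X'$.
\end{enumerate}
Let $F(u):=\int_Sf\cdot u\,dA+\int M(s):d\sk(u)$. This functional vanishes on $U_0$. For every $\eta>0$ there is $C_\eta$ such that
\[
|F(u)|\le\eta\|\sk(u)\|_{L^1(S)}+C_\eta\|\sm(u)\|_{L^1(S)}\qquad\text{for all }u\in U .
\]
Otherwise there would be $u_k\in U$ with $1=F(u_k)>\eta\|\sk(u_k)\|_{L^1}+k\|\sm(u_k)\|_{L^1}$, in contradiction with (C).

By the Hahn--Banach theorem, $F(u)=\int_S(h^{-1}N':\sm(u)-M':\sk(u))\,dA$ on $U$, with $|N'|\le hC_\eta$ and $|M'|\le\eta$. Then $s+N'+12zM'\in\cS^\sh(h\cL_f)$. Letting $\eta\to0$ slowly with $h$ proves (F1).

\smallskip\noindent\textbf{Step 2: \emph{Proof of {\rm(F2)}.}}
Put $\tilde s_h:=(P^*s_h)_\tg=P^*s_h+O(\ell)$. By Lemma \ref{lem:P}, we have $M(\tilde s_h)\in X$ and $\tilde s_h\in(\nu+C\delta)K$. Also $\tilde s_h\rightharpoonup s$, because $P\phi\to\phi$ in $L^2$ for smooth $\phi$. By Proposition \ref{prop:transfer} and \eqref{eq:koiter}, for all $u\in U$
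\[
\Big|\int_S\big(h^{-1}N(\tilde s_h):\sm(u)-M(\tilde s_h):\sk(u)-f\cdot u\big)\,dA\Big|
\lesssim\delta\big(h^{-1}\|\sm(u)\|_{L^1(S)}+\|\sk(u)\|_{L^1(S)}\big).
\]
Let now $u\in U_0$. Apply Lemma \ref{lem:KLpart} to $u^\KL$ on shells of thickness $h_k\to0$. By \eqref{eq:koiter}, this gives $u_k\in U$ with $u_k\to u$ and $\sm(u_k)\to0$ in $L^1$, and $\|\sk(u_k)\|_{L^1}\lesssim\|\sk(u)\|_{X'}$. Passing to the limit at fixed $h$, we obtain
\begin{equation}\label{eq:residual}
\Big|\int M(\tilde s_h):d\sk(u)+\int_Sf\cdot u\,dA\Big|\lesssim\delta\|\sk(u)\|_{X'}\qquad\text{for all }u\in U_0 .
\end{equation}

Let $Y:=\sk(U_0)\subset X'$. By (C), the closed balls of $Y$ are weakly* compact, and the functional of $\sk(u)$ in \eqref{eq:residual} is weakly* continuous on them. By the Krein--\v Smulian theorem, $Y$ is weakly* closed, hence the dual of $X/Y_\perp$, and the functional belongs to $X/Y_\perp$. It is therefore represented by some $M'_h\in X$ with $\|M'_h\|_X\lesssim\delta$. The fields $(\tilde s_h)^\flex-12zM_h'$ have the properties required in (F2).

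\smallskip\noindent\textbf{Step 3: \emph{Conclusion.}}
Facts (F1) and (F2) give $\mu^\sh(\cL^*)\to\mu^*(f)$, so (i) follows from Theorem \ref{thm:collapse}. They also show that, in case (ii), the assumptions of Theorem \ref{thm:main} hold uniformly for small $h$. It therefore suffices to prove that the shell evolutions $s_h$ converge.

The convex combination used for \eqref{eq:retract} applies equally to the limit sets. Hence $t\mapsto\cK^*(\lambda(t)f)$ is Lipschitz, and $\sigma_0$ exists and is unique by Theorem \ref{thm:moreau}. Combined with (F1), \eqref{eq:retract} gives $\dist(\sigma_0(t),\cK^\sh(t))\to0$ for every $t$. Combined with (F2), its analogue for the limit sets shows that each weak cluster point $s$ of $s_h(t)$ satisfies $s^*\in\cK^*(\lambda(t)f)$.

From \eqref{eq:VI2} and \eqref{eq:apriori} we get, with all integrals over $S\times I_1$,
\[
\frac12\frac d{dt}\int\A(s_h-\sigma_0):(s_h-\sigma_0)\le C\dist(\sigma_0(t),\cK^\sh(t))+Ch+\int(\A\dot\sigma_0-g^*):(\sigma_0-s_h).
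\]
The field $\A\dot\sigma_0-g^*$ is independent of $z$ in the membrane case, and odd in $z$ in the flexural case. So $s_h$ may be replaced by $s_h^*$ in the last integral. By the inequality defining $\sigma_0$, the upper limit of this integral is then nonpositive for a.e.\ $t$. The right-hand side is uniformly bounded, so its positive part tends to zero in $L^1(0,T)$. Integration in time completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDV1} M. Bu\v zan\v ci\'c, E. Davoli, I. Vel\v ci\'c, \emph{Effective quasistatic evolution models for perfectly plastic plates with periodic microstructure}, arXiv:2212.02116.

\bibitem{BDV2} M. Bu\v zan\v ci\'c, E. Davoli, I. Vel\v ci\'c, \emph{Effective quasistatic evolution models for perfectly plastic plates with periodic microstructure: the limiting regimes}, arXiv:2302.14758.

\bibitem{BVZ} M. Bu\v zan\v ci\'c, I. Vel\v ci\'c, J. \v Zubrini\'c, \emph{Homogenization of elasto-plastic plate equations with vanishing hardening}, arXiv:2506.08215.

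\bibitem{CL1} P. G. Ciarlet, V. Lods, \emph{Asymptotic analysis of linearly elastic shells. I. Justification of membrane shell equations}, Arch. Ration. Mech. Anal. 136 (1996), 119--161.

\bibitem{CLM} P. G. Ciarlet, V. Lods, B. Miara, \emph{Asymptotic analysis of linearly elastic shells. II. Justification of flexural shell equations}, Arch. Ration. Mech. Anal. 136 (1996), 163--190.

\bibitem{CL3} P. G. Ciarlet, V. Lods, \emph{Asymptotic analysis of linearly elastic shells. III. Justification of Koiter's shell equations}, Arch. Ration. Mech. Anal. 136 (1996), 191--200.

\bibitem{DDM} G. Dal Maso, A. DeSimone, M. G. Mora, \emph{Quasistatic evolution problems for linearly elastic--perfectly plastic materials}, Arch. Ration. Mech. Anal. 180 (2006), 237--291.

\bibitem{DF} M. Dauge, E. Faou, \emph{Koiter estimate revisited}, Math. Models Methods Appl. Sci. 20 (2010), 1--42.

\bibitem{DM} E. Davoli, M. G. Mora, \emph{A quasistatic evolution model for perfectly plastic plates derived by $\Gamma$-convergence}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 615--660.

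\bibitem{Drucker} D. C. Drucker, \emph{Limit analysis of cylindrical shells under axially-symmetric loading}, Proc. First Midwestern Conference on Solid Mechanics, Urbana, 1953.

\bibitem{FG12} G. A. Francfort, A. Giacomini, \emph{Small-strain heterogeneous elastoplasticity revisited}, Comm. Pure Appl. Math. 65 (2012), 1185--1241.

\bibitem{FG14} G. A. Francfort, A. Giacomini, \emph{On periodic homogenization in perfect elasto-plasticity}, J. Eur. Math. Soc. 16 (2014), 409--461.

\bibitem{FG26} G. A. Francfort, A. Giacomini, \emph{Periodic homogenization in scalar Hencky plasticity}, arXiv:2609.31404.

\bibitem{FJM} G. Friesecke, R. D. James, S. M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002), 1461--1506.

\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

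\bibitem{Griso} G. Griso, \emph{Decomposition of plate displacements via Kirchhoff--Love displacements}, Math. Methods Appl. Sci. 46 (2023).

\bibitem{Ilyushin} A. A. Ilyushin, \emph{Plasticit\'e}, Eyrolles, Paris, 1956.

\bibitem{Johnson} C. Johnson, \emph{Existence theorems for plasticity problems}, J. Math. Pures Appl. 55 (1976), 431--444.

\bibitem{Koiter} W. T. Koiter, \emph{On the foundations of the linear theory of thin elastic shells}, Proc. Kon. Ned. Akad. Wetensch. B 73 (1970), 169--195.

\bibitem{Kuz} N. N. Kuznetsov, \emph{Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation}, USSR Comput. Math. Math. Phys. 16 (1976), 105--119.

\bibitem{LM} V. Lods, C. Mardare, \emph{A justification of linear Koiter and Naghdi's models for totally clamped shell}, Asymptot. Anal. 31 (2002), 189--210.

\bibitem{MM} G. B. Maggiani, M. G. Mora, \emph{Quasistatic evolution of perfectly plastic shallow shells: a rigorous variational derivation}, Ann. Mat. Pura Appl. 197 (2018), 775--815.

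\bibitem{Moreau} J. J. Moreau, \emph{Evolution problem associated with a moving convex set in a Hilbert space}, J. Differential Equations 26 (1977), 347--374.

\bibitem{MoMi} P. P. Mosolov, V. P. Miasnikov, \emph{Asymptotic theory of rigid plastic shells}, J. Appl. Math. Mech. 41 (1977).

\bibitem{Resh} Yu. G. Reshetnyak, \emph{Estimates for certain differential operators with finite-dimensional kernel}, Siberian Math. J. 11 (1970), 315--326.

\bibitem{SL} H. Stumpf, K. C. Le, \emph{On shakedown of elastoplastic shells}, Quart. Appl. Math. 49 (1991), 781--793.

\bibitem{Suquet} P.-M. Suquet, \emph{Sur les \'equations de la plasticit\'e: existence et r\'egularit\'e des solutions}, J. M\'ecanique 20 (1981), 3--39.

\bibitem{Temam} R. Temam, \emph{Mathematical Problems in Plasticity}, Gauthier-Villars, Paris, 1985.

\end{thebibliography}

\end{document}
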